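\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\def\om{\omega}
\def\g{\gamma}
\def\f{\frac}
\def\mT{{\mathcal{T}}}
\def\dd{{\rm d}}
\def\Res{\mathop{\rm Res}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Heat current magnification in oscillator loops without pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider a loop of harmonic oscillators joined by two leads to white noise
heat baths. Earlier numerical work on this system found magnification of the
integrated current only when the leads were pinned. We show analytically that
pinning is not needed. For identical masses and springs we express the currents
as finite sums. At weak damping we find that some lead length gives
magnification if and only if the two arms differ by at least two bonds, and that
the magnification factor is unbounded. For a loop of four particles with long
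leads we obtain explicit ranges of weak and of strong damping in which the
effect occurs. With heavy impurities on this loop, arbitrarily large
magnification is possible at any damping and any lead length.
\end{abstract}
\maketitle

When a current divides between two Ohmic conductors, each carries a part of the
total. Coherent waves need not behave in this way. In a mesoscopic ring between
two electron reservoirs one arm can carry more than the total current, the excess
returning through the other arm \cite{JD95}. This is called current
magnification (CM). It typically occurs in energy windows close to the zeros of
the transmission. A classical heat bath excites all frequencies at once, and it
is then not clear whether the effect survives.

Marathe, Dhar and Jayannavar \cite{MDJ10} studied this question for an oscillator
loop with two leads. They found CM at individual frequencies, but in the
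integrated heat current only after pinning the leads so as to make a band-pass
filter. Without pinning, neither unequal arms nor impurities gave CM for the
parameters they tried, and they left open whether this is always so. Circulation
of heat is known in a few small inhomogeneous networks. Eckmann and Zabey
\cite{EZ04} gave a triangle with unequal springs. Dugar and Chien \cite{DC19}
observed it at weak damping in simulations of three or four particles, with
unequal masses and springs, tied to walls. There are related results for quantum
oscillators and spins \cite{DC22,UGJM23}, and in fermionic networks circulation
has been traced to nearly degenerate levels \cite{UM24}. These works do not
decide whether CM can occur in the uniform unpinned loop.

In this paper we show that it can, and we determine all the loops for which it
does so at weak damping. The model is that of Ref.~\cite{MDJ10}. Two junctions
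$A$ and $B$ are joined by arms $(2)$ and $(3)$ having $L_2\le L_3$ bonds. We write
\begin{equation}
L=L_2+L_3,\qquad d=L_3-L_2 .
\end{equation}
Lead $(1)$ consists of particles $1,\dots,N$, the last of which is joined to $A$.
An identical lead joined to $B$ ends at particle $M=2N+L$. All masses, all spring
constants and $k_B$ equal one, and there is no onsite potential anywhere. The
heat currents from left to right satisfy $I^{(1)}=I^{(2)}+I^{(3)}$. Hence there is
CM exactly when
\begin{equation}
\rho=\f{I^{(2)}-I^{(3)}}{I^{(1)}}
\end{equation}
lies outside $[-1,1]$. We will derive an exact expression for $\rho$ and
evaluate it at weak damping. We then treat finite damping with long leads, and
lastly impurities.

We begin with waves of a single frequency. Let $\lambda=\om^2=2-2\cos q$ and
$u_l=\sin lq/\sin q$, which is a polynomial of degree $l-1$ in $\lambda$. On arm
$(s)$ the amplitudes are $x_l=(x_Au_{L_s-l}+x_Bu_l)/u_{L_s}$. The energy current
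is proportional to $\im(x_l^*x_{l+1})=\im(x_A^*x_B)/u_{L_s}$. Whatever is attached
to the junctions, the transmission coefficients therefore obey
$\mT^{(2)}-\mT^{(3)}=F\,\mT^{(1)}$, where
\begin{align}
F(\lambda)&=\f{u_{L_3}-u_{L_2}}{P}=\tan\psi\,\cot\phi, \label{F}\\
P(\lambda)&=u_{L_2}+u_{L_3}=\f{2\sin\phi\,\cos\psi}{\sin q}, \label{P}
\end{align}
with $\phi=qL/2$ and $\psi=qd/2$. For $d=0$ we have $F=0$ and there is no CM. From
now on $d\ge1$, so that $F$ is a rational function with $F(\infty)=1$. All $L_3-1$
zeros of $P$ have $0<q<\pi$. We call them of type I if $\sin\phi=0$ and of type II
if $\cos\psi=0$. A zero of both types is double.

Next we attach Langevin baths, with temperatures $T_{L,R}$ and damping constants
$\g_{L,R}>0$, to particles $1$ and $M$. Let $\bm\Phi$ be the force matrix,
$\bm\Gamma$ the diagonal damping matrix and
$G=[\bm\Phi-\om^2-i\om\bm\Gamma]^{-1}$. With $\Delta T=T_L-T_R>0$ the steady
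currents are \cite{DR06,MDJ10}
\begin{equation}
I^{(s)}=\f{\Delta T}{4\pi}\int_{-\infty}^{\infty}\dd\om\;\mT^{(s)}(\om).
\label{I}
\end{equation}
Here $\mT^{(s)}=4\g_L\om\im(G_{a1}^*G_{b1})$ for a bond $a\to b$ of region $(s)$.
In particular $\mT^{(1)}=4\g^2\om^2|G_{M1}|^2$, where $\g^2=\g_L\g_R$. As for a
chain \cite{CL71}, we write this in terms of determinants. Let $D_0$, $D_1$ and
$D_2$ be the determinants of $\bm\Phi-\lambda$ with neither, one and both of the
end sites deleted. By mirror symmetry $D_1$ is the same for either end. The
cofactor for $G_{M1}$ is a sum over the two paths from $1$ to $M$, each weighted
by the determinant $u_{L_s}$ of the interior of the unused arm. Thus
$G_{M1}=P/D$, with
\begin{equation}
D(\om)=D_0-\g^2\lambda D_2-i\om(\g_L+\g_R)D_1 ,
\label{D}
\end{equation}
and Jacobi's identity for minors gives $D_0D_2=D_1^2-P^2$.

Some normal modes may not couple to the baths \cite{EZ04}. A mode that vanishes at
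both ends vanishes on both leads, and is a mode of the isolated loop with nodes
at $A$ and $B$. There is one for each $q\in(0,\pi)$ with $\sin\phi=\sin\psi=0$.
These are standing waves of distinct frequencies and carry no average current. We
work in their orthogonal complement. This divides $D_0,D_1,D_2,u_{L_2}$ and
$u_{L_3}$ by a common polynomial, and these values of $q$ are \emph{no longer
counted as zeros of} $P$.

The following two facts then hold. First, $D$ has no zeros with $\im\om\ge0$
except a simple one at $\om=0$. Indeed a null vector $x$ satisfies
$x^\dagger(\bm\Phi-\om^2-i\om\bm\Gamma)x=0$, and for $\im\om\ge0$, $\om\ne0$ this
forces $x_1=x_M=0$. Second, the zeros $\mu$ of $D_1$ are positive and simple. They
are positive because they are the eigenvalues of the network with particle $M$
clamped. A multiple zero would, by interlacing, be a zero of $D_0$ and $D_2$ as
well, and so would give a real nonzero root of $D$.

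We can now do the frequency integral. For the polynomials $H=P^2$ and $H=P^2F$,
Eq.~(\ref{D}) gives
\begin{align}
(\g_L+\g_R)\int_{-\infty}^\infty\f{\om^2H\,\dd\om}{|D|^2}
&=\im\;{\rm P.V.}\!\int_{-\infty}^\infty\f{\om H\,\dd\om}{D_1D}\nonumber\\
&=\pi\sum_\mu\f{H}{D_1'\,(D_0-\g^2\mu D_2)},
\end{align}
where $D_1'=\dd D_1/\dd\lambda$. In the last step we closed the contour in the
upper half plane. The integrand is analytic there and decays faster than
$\om^{-2}$, so only the half residues at $\pm\sqrt\mu$ contribute. Terms with
$P(\mu)=0$ vanish. In the others we use $D_0D_2=-P^2$ and obtain
\begin{align}
I^{(1)}&=\f{\g^2\Delta T}{\g_L+\g_R}\sum_{P(\mu)\ne0}\f{w_\mu}{1+\g^2c_\mu},
\nonumber\\
I^{(2)}-I^{(3)}&=\f{\g^2\Delta T}{\g_L+\g_R}
\sum_{P(\mu)\ne0}\f{w_\mu F(\mu)}{1+\g^2c_\mu},
\label{exact}
\end{align}
with $w_\mu=-D_2/D_1'$ and $c_\mu=\mu D_2^2/P^2$ evaluated at $\mu$. Mode sums for
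the total current are known at weak damping \cite{MI70}, and in general in terms
of complex damped modes \cite{FP14}. In Eq.~(\ref{exact}) the modes do not depend
on the damping. It follows that $\rho$ is a rational function of the product
$\g_L\g_R$ alone. The limit $\g\to0$ therefore requires only \emph{one} weak
contact.

Let us denote the value of $\rho$ in this limit by $\rho_0$. The weights $w_\mu$
are those of the function
\begin{equation}
R(\lambda)=\f{D_2}{D_1}=\sum_\mu\f{w_\mu}{\mu-\lambda}.
\end{equation}
This is the amplitude $x_1$ produced by a unit force on particle $1$ in the
undamped network with particle $M$ clamped. Both $R$ and $FR$ behave as
$-1/\lambda$ at infinity. The residue theorem then turns Eq.~(\ref{exact}) into
\begin{equation}
\rho_0=\f{1+\sum_{P=0}\Res FR}{1+\sum_{P=0}\Res R}.
\label{rho0}
\end{equation}
If $|\rho_0|>1$ there is CM for all sufficiently small $\g$, and if $|\rho_0|<1$
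there is none.

Equation~(\ref{rho0}) is useful because at a zero of $P$ the forced problem can
usually be solved with the right lead at rest. Whenever a solution exists, every
normal mode of the clamped network at that frequency is orthogonal to the force
and so vanishes on the left lead. Then $R$ is regular and equals $x_1$.

At a zero of type I we let the loop carry its own normal mode with a node at $B$.
This mode does not vanish at $A$ and needs no force there, so $x_N=x_A$. If
$\sin Nq\ne0$, the lead equations are solved by
\begin{equation}
x_l=-\f{\cos q(N+\f12-l)}{2\sin(q/2)\sin Nq}.
\label{lead}
\end{equation}
Hence $R=-(1+\kappa\cot Nq)/2$, where $\kappa=\cot(q/2)$. If the zero is simple,
$F$ has residue $(4/L)\sin q\tan\psi$, and
\begin{equation}
\Res FR=-\f2L\tan\psi\,[\,\sin q+(1+\cos q)\cot Nq\,].
\label{resI}
\end{equation}
For a simple zero of type II we use the response of the isolated loop at distance
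$l$ from a unit force,
\begin{equation}
g(l)=-\f{\cos(\phi-lq)}{2\sin q\,\sin\phi}.
\end{equation}
Since $g(L_2)=0$, a force at $A$ leaves $B$ at rest. The left lead then has the
boundary condition
\begin{equation}
x_A=g(0)\,(x_N-x_A).
\label{bc}
\end{equation}
The forced problem is solvable unless the free-end wave $x_l=\cos q(l-\f12)$, with
$x_A=x_{N+1}$, satisfies Eq.~(\ref{bc}). If $\sin Nq=0$, the transfer matrix of the
lead is $\pm1$ and $R=g(0)$. As $F$ has residue $-(4/d)\sin q\cot\phi$, we get
\begin{equation}
\Res FR=\f2d\cot^2\phi\qquad(\sin Nq=0).
\label{resII}
\end{equation}

We now show that every loop with $d\ge2$ has CM for some $N$. We write $L/d=n/n'$
in lowest terms. Double zeros exist exactly when $n$ is even, and there are three
cases.

\emph{(i) $n$ odd and $n'=1$.} We take $N=rd/2$, with $r$ any positive integer
coprime to $n$ for which $rd$ is even. At a zero of type II, $\phi=n\psi$ gives
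$\cos\phi=0$, so $F$ is regular and $g(0)=0$. Also $\cos q(N+\f12)\ne0$, because
$Nq$ is a multiple of $\pi/2$ and $0<q<\pi$. So $R$ is regular too, and these
zeros do not contribute. The zeros of type I are $q=2\pi j/L$, with $0<j<L/2$ and
$j$ not a multiple of $n$. They have $\psi=\pi j/n$ and $Nq=\pi rj/n$. Expression
(\ref{resI}) is unchanged by $j\to L-j$, so we may sum over $0<j<L$ and halve the
result. The terms containing $\sin q$ and $\cos q$ cancel among the $d\ge2$ values
of $j$ in each residue class modulo $n$. Using $I^{(3)}/I^{(1)}=(1-\rho)/2$ we find
\begin{equation}
\lim_{\g\to0}\f{I^{(3)}}{I^{(1)}}
=\f1{2n}\sum_{j=1}^{n-1}\tan\f{\pi j}{n}\,\cot\f{\pi rj}{n}.
\label{hardy}
\end{equation}
In number theory this is known as the Hardy sum $s_3(\bar r,n)$, where
$r\bar r\equiv1 \pmod n$ \cite{BG84}. For $r\equiv-1$ it equals $-(n-1)/2n$. For
$r\equiv2$ we use $2\tan x\cot2x=1-\tan^2x$ and the standard identity
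\begin{equation}
\sum_{j=0}^{k-1}\cot^2\Big(x+\f{\pi j}{k}\Big)=\f{k^2}{\sin^2kx}-k ,
\label{cot}
\end{equation}
with $k=n$ and $x=\pi/2$. This gives, in particular for $N=d$,
\begin{equation}
\f{I^{(2)}}{I^{(1)}}\to\f{(n+1)^2}{4n},\qquad
\f{I^{(3)}}{I^{(1)}}\to-\f{(n-1)^2}{4n}.
\label{linear}
\end{equation}
Since $n\ge3$, heat flows backwards in the long arm. With $d=N=2$ the
magnification grows as $L/8$.

The loop used in Ref.~\cite{MDJ10} has $L_2=4$ and $L_3=6$, and belongs to this
case with $n=5$ and $r=N$. The lead length chosen there, $N=20$, is not coprime
to $n$. For $N=19$ and $N=22$, however, we get $I^{(2)}/I^{(1)}\to7/5$ and $9/5$
respectively.

\emph{(ii) $n$ odd and $n'\ge2$.} We take $N=d$. At the zeros of type I we have
$\sin Nq=\sin2\psi\ne0$, and Eq.~(\ref{resI}) can be written as
\begin{equation}
\Res FR=\f{1+\cos q}{L}\Big(\tan\psi-\tan\f q2\Big)^2-\f2L .
\end{equation}
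There are fewer than $L/2$ such zeros, so their total exceeds $-1$. At the zeros
of type II, $q=(2j+1)\pi/d$, Eq.~(\ref{resII}) applies. By the symmetry
$q\to2\pi-q$ their total is
\begin{equation}
\f1d\sum_{j=0}^{d-1}\cot^2\f{(2j+1)\pi n}{2n'}\;\ge\;n'-1 .
\end{equation}
Here the extra term $q=\pi$, present for odd $d$, vanishes, and the inequality is
Eq.~(\ref{cot}) with $k=n'$. As $R$ is regular at all the zeros,
$\rho_0>n'-1\ge1$.

\emph{(iii) $n$ even.} Now $L$ and $d$ are both even. We take $N\equiv-1$ modulo
$Ld$, so that $Nq\equiv-q$ modulo $2\pi$ at every zero of $P$. At the zeros of type
I, including the double ones, Eq.~(\ref{lead}) applies. At a simple zero of type
II the free-end wave has $x_N-x_A=-\lambda x_A\neq0$. It would satisfy
Eq.~(\ref{bc}) only if $\sin(\phi-q/2)=0$, that is, if the odd number
$(2j+1)(L-1)$ were a multiple of $2d$. So $R$ is regular at all the zeros, and its
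values there are the same for all these $N$. The only dependence on $N$ in
Eq.~(\ref{rho0}) is through $R'$ at the double zeros $\lambda_0$, near which
\begin{equation}
F\simeq-\f{16\sin^2q}{Ld\,(\lambda-\lambda_0)^2}.
\end{equation}
The derivative $R'$ is the squared norm of the forced solution orthogonal to any
normal modes at $\lambda_0$. It is at least $\sum_{l\le N}x_l^2$, which grows
linearly with $N$ by Eq.~(\ref{lead}). Hence $\rho_0\to-\infty$, and this time it
is the short arm that carries heat backwards.

The smallest example is the loop of four particles, $L_2=1$ and $L_3=3$, for which
$F=1-2/(2-\lambda)^2$. Let $N$ be any odd number. At $\lambda=2$ the forced
solution equals $\pm1/2$ on the left lead, at $A$ and at the site opposite to $A$,
and vanishes elsewhere. A normal mode at this frequency would have to vanish on
the left lead, and would then need $\sin Nq=\sin(N-1)q$ on the right lead, which
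fails at $q=\pi/2$. So $R'=(N+2)/4$, and
\begin{equation}
\lim_{\g\to0}\f{I^{(3)}}{I^{(1)}}=\f{N+2}{4}.
\label{four}
\end{equation}

It remains to consider $d=1$. Then $L$ is odd, $\psi=q/2$, and the zeros of $P$
are $q=2\pi j/L$ with $0<j<L/2$. Equation~(\ref{resI}) becomes
\begin{equation}
\Res FR=-\f2L(1-\cos q)-\f2L\sin q\,\cot Nq .
\label{d1}
\end{equation}
Summed over all the zeros, the first term gives $-1$. Let $p=\gcd(N,L)$. If $p=1$,
we define $h$ by $2Nh\equiv1\pmod L$ and $0<h<L$. Eisenstein's formula
\cite{RG72}, $\sum_{k=1}^{L-1}\sin(2\pi hk/L)\cot(\pi k/L)=L-2h$, then gives
\begin{equation}
\lim_{\g\to0}\f{I^{(2)}}{I^{(1)}}=\f hL ,
\end{equation}
so there is no CM.

If $p\ge3$, then $\sin Nq$ vanishes at $q_k=2\pi k/p$, $0<k<p/2$. At the other
zeros the second terms of Eq.~(\ref{d1}) sum to zero, because $\cot Nq$ is
unchanged by $q\to q+2\pi/p$. At $q_k$ we need the expansion of $R$. Eliminating
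the clamped lead, the response of $A$ to the force from the left lead is
\begin{equation*}
\chi=g(0)-\f{g(L_2)^2}{g(0)+\zeta},\quad
\zeta=\f{\sin Nq}{\sin Nq-\sin(N-1)q}.
\end{equation*}
Solving the left lead with $x_A=\chi(x_N-x_A)$ gives $R=(\kappa X-1)/2$, where
\begin{equation*}
X=\f{1-W\cot Nq}{W+\cot Nq},\qquad W=-\f{1+2\chi}{\kappa}.
\end{equation*}
For small $\nu=q-q_k$ we have $\zeta=O(\nu)$ and so
$W=1/[\kappa(q)^2L\nu]-1/\kappa(q)+O(\nu)$. With $\kappa$ now evaluated at $q_k$
and $Q=N+\kappa^2L$, it follows that
\begin{equation*}
X=-\f1{Q\nu}+\f{\kappa^3L^2-2\kappa^2L/\sin q_k}{Q^2}+O(\nu).
\end{equation*}
Thus $\Res R=-(1+\cos q_k)/Q$. In Eq.~(\ref{d1}) the first term is unchanged and
the second is replaced by
\begin{equation*}
\f2Q\Big[\xi(1+\cos q_k)-\f{\cos q_k+2\xi}{L}\Big],\qquad
\xi=\f{\kappa^2L}{Q}<1 .
\end{equation*}
Since $N,L\ge p$ we have $1/Q\le\sin^2(q_k/2)/p$. This gives $\sum_k1/Q\le1/4$ and
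$\sum_k(1+\cos q_k)/Q\le1/8$. The numerator of Eq.~(\ref{rho0}) therefore has
modulus at most $1/4+3/(2L)\le3/4$, and the denominator is at least $7/8$. Hence
$|\rho_0|\le6/7$. Collecting the cases, we have shown that \emph{a uniform unpinned
loop has CM in the limit of weak damping, for some lead length, if and only if
$L_3-L_2\ge2$.}

So far we have not said how small $\g$ must be. We now obtain an explicit range
for the loop of four particles by letting $N\to\infty$ at fixed $\g$. By
Eq.~(\ref{exact}) we may set $\g_L=\g_R=\g$ and separate the motion into parts even
($+$) and odd ($-$) under the mirror symmetry. For later use we give the junctions
mass $m_1$ and the other two loop particles mass $m_2$. With $v=2-m_2\lambda$ the
interior determinants of the arms are $1$ and $v^2-1$, so that
$\mT^{(3)}=\mT^{(1)}/v^2$. The equations of motion on the loop give
$x_N-x_A=Z_\pm x_A$, where
\begin{equation}
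Z_\pm=2\mp1-m_1\lambda-\f1{v\mp1}.
\label{Z}
\end{equation}

For the present $m_1=m_2=1$. Inside the band, $0<\om<2$, we have $v=2\cos q$, and
the solution on the left lead is $x_l\propto\cos[(N+1-l)q+\delta_\pm]$ with
$\sin q\tan\delta_\pm=\cos q-1-Z_\pm$. For $\delta=\delta_+-\delta_-$ this gives
\begin{equation}
\cot^2\delta=\tan^2(q/2)\,(1+1/v)^4 .
\label{delta}
\end{equation}
The equation for particle $1$ gives $G_{11}\pm G_{M1}=1/(Y_\pm-i\g\om)$, where
$Y_\pm=x_0/x_1-1=\cos q-1-\sin q\tan\theta_\pm$ and $\theta_\pm=Nq+\delta_\pm$. Hence
\begin{equation}
\mT^{(1)}=\f14|S_+-S_-|^2,\qquad S_\pm=\f{Y_\pm+i\g\om}{Y_\pm-i\g\om}.
\end{equation}
As a function of $e^{2i\theta}$, $S$ is a M\"obius map preserving the unit circle.
Its value at the origin is $(e^{-iq/2}-\g)/(e^{-iq/2}+\g)$, whose squared modulus
is $b=(1-\beta)/(1+\beta)<1$. Here
\begin{equation}
\beta=2\epsilon\cos(q/2),\qquad \epsilon=\f{\g}{1+\g^2}.
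\end{equation}
The Taylor coefficients of order $k\ge1$ of such a map have squared moduli
$(1-b)^2b^{k-1}$. By Parseval's identity, the average of $\mT^{(1)}$ over the phase
$Nq$ is
\begin{equation}
(1-b)^2\sum_{k\ge1}b^{k-1}\sin^2k\delta=\f{\beta}{1+\beta^2\cot^2\delta}.
\end{equation}

As for an ordered chain \cite{RD08}, this average replaces $\mT^{(1)}$ in
Eq.~(\ref{I}) when $N\to\infty$. The same holds for $\mT^{(1)}/v^2$, which is bounded
uniformly in $N$ because $|S_+-S_-|=O(|\sin\delta|)=O(v^2)$ near $v=0$. Frequencies
above the band do not contribute in the limit. There $Y_+$ and $Y_-$ tend to the
same value, except at finitely many $\om$. Dominated convergence applies, since
$\mT^{(1)}\le1$ always and $\mT^{(1)}\le4\g^2\om^2/(\om^2-6)^2$ for $\om^2>6$. We thus
obtain $I^{(s)}\to\epsilon\Delta T J_s/4\pi$, with
\begin{equation}
J_s=\int_0^\pi\f{(2+v)\,f_s\;\dd q}{1+\epsilon^2(2-v)(1+1/v)^4},
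\label{J}
\end{equation}
where $f_1=1$ and $f_2=1-1/v^2$.

Clearly $0<J_1\le2\pi$. The region $|v|\ge1$ contributes at most $4\pi/3-\sqrt3$ to
$J_2$, as one sees by replacing the denominator by one. For $|v|<1$ the integrand
is negative, and we keep only $-1/3\le v\le1/2$. In terms of $z=1+1/v$ this is the
real line without the interval $(-2,3)$, and
\begin{equation*}
(2+v)f_2\,\dd q=-(1-v^2)\sqrt{\f{2+v}{2-v}}\;|\dd z| .
\end{equation*}
On this range the factor multiplying $-|\dd z|$ is at least $3/4$, and
$2-v\le7/3$. Therefore
\begin{align}
J_2&\le\f{4\pi}3-\sqrt3
-\f34\Big[\int_{-\infty}^\infty\f{\dd z}{1+\f73\epsilon^2z^4}-5\Big]\nonumber\\
&<6.21-\f{1.34}{\sqrt\epsilon}<2\pi\Big(1-\f1{5\sqrt\epsilon}\Big).
\end{align}
For $\epsilon\le1/25$ this shows that $J_2<0$, and then $J_2/J_1\le J_2/2\pi$. We
conclude that
\begin{equation}
\lim_{N\to\infty}\f{I^{(3)}}{I^{(1)}}>\f15\sqrt{\g+\f1\g}
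\quad\mbox{if}\quad\g+\f1\g\ge25 .
\label{bound}
\end{equation}
So for each $\g\le1/25$, and also for each $\g\ge25$, all sufficiently long leads
give CM.

Finally we show that impurities remove the restriction on the damping. We fix any
$N$ and any $\g_L=\g_R=\g$, and let $m_1$ and $m_2$ grow at a fixed ratio
$m_1/m_2\ne1$. Each damped lead exerts a force $-\Sigma(\om)x$ on its junction. The
function $\Sigma$ is bounded for real $\om$. Since the lead moves rigidly at low
frequency, $\Sigma=-i\g\om+O(\om^2)$. Eliminating the leads gives
\begin{equation}
\mT^{(1)}=(\im\Sigma)^2\Big|\f1{Z_++\Sigma}-\f1{Z_-+\Sigma}\Big|^2 .
\end{equation}
Each of $Z_\pm$ has two simple zeros in $\lambda$. These four zeros $\lambda_j$ are
distinct, because $Z_--Z_+=2v^2/(v^2-1)$, while at $v=0$
\begin{equation}
Z_\pm=2(1-m_1/m_2)\ne0,\qquad Z_\pm'=-(m_1+m_2).
\label{Z0}
\end{equation}
As functions of $y=\sqrt{m_2}\,\om$ the $Z_\pm$ stay fixed, while
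$\Sigma=O(y/\sqrt{m_2})$. Outside fixed neighborhoods of the zeros in $y$, both
$\mT^{(1)}$ and $\mT^{(1)}/v^2$ are bounded by a constant times
$1/[m_2(1+y^2)]$. This region contributes $O(m_2^{-3/2})$ to the currents. Near
each zero $\mT^{(1)}$ becomes a narrow Lorentzian, whose area over $\om>0$ is
asymptotically $\pi\g/(2|Z_\pm'(\lambda_j)|)$ and so of order $1/m_2$. This includes
the zero at $\lambda=0$, where the peak is $\g^2/[\g^2+(m_1+m_2)^2\om^2]$.

Hence $I^{(3)}/I^{(1)}$ tends to the mean of $(2-m_2\lambda_j)^{-2}$ with weights
$a_j=1/|Z_\pm'(\lambda_j)|$. Now $1/Z_++1/Z_-=\sum_ja_j/(\lambda_j-\lambda)$. Taking
$\lambda\to\infty$ shows that $\sum_ja_j=2/m_1$. Differentiating at $\lambda=2/m_2$
and using Eq.~(\ref{Z0}), we get
\begin{equation}
\f{I^{(3)}}{I^{(1)}}\to\f{m_1(m_1+m_2)}{4(m_1-m_2)^2}.
\label{heavy}
\end{equation}
This equals $3/2$ for $m_1=2m_2$, and is arbitrarily large for mass ratios close to
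one. In that case two modes of the loop are nearly degenerate, which is the
mechanism identified for fermions in Ref.~\cite{UM24}.

{\emph{Conclusions}}:
We have shown that the absence of CM seen in Ref.~\cite{MDJ10} for unpinned loops
between white noise baths is not a general property of that model. Unequal arm
lengths are enough, with no filter and no impurities. At weak damping the division
of the current is fixed by the response of the network at its transmission zeros.
Some lead length gives CM exactly when the arms differ by two or more bonds. Either
arm can carry the reverse current, and the magnification can grow linearly with
the size of the loop or of the leads [Eqs.~(\ref{linear}) and (\ref{four})]. For the
loop of four particles we proved CM in explicit ranges of weak and strong damping
[Eq.~(\ref{bound})], and at every damping once heavy impurities are allowed
[Eq.~(\ref{heavy})]. We have not determined whether a uniform loop can show CM for
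$\g$ close to one, or whether a loop with $d=1$ can do so away from weak damping.
Equation~(\ref{exact}) reduces both questions to the signs of finite sums.

\end{document}
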